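\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{\Xi}}
\newcommand{\Mb}{\bar{M}}
\newcommand{\rb}{\bar{r}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{The Minimax Sample Complexity of the Linear Quadratic Regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
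We study how many experiments are needed to design a near-optimal Linear Quadratic Regulator for an unknown system with $n$ states and $p$ inputs. Let $P$ be the solution of the Riccati equation. We show that the certainty equivalent controller built from $N$ samples has relative error $O(\|P\|^2p/N)$ as soon as $N\gtrsim\|P\|\tr P+\|P\|^2p$. No procedure improves this rate, and the term $\|P\|\tr P$ is necessary up to logarithms even for stabilization with one input. In particular, the minimax number of samples for a small additive error $\varepsilon$ is $\Theta(\|P\|^3np/\varepsilon)$, with universal constants. The proof follows the Riccati solution along a martingale that joins the truth to the estimate, and it applies even when the usual confidence ball contains unstabilizable models. For a worst-case model error $\epsilon$, we show that certainty equivalence tolerates $\epsilon\le1/(10\|P\|)$ and has relative error at most $80\|P\|^2\epsilon^2$. Both powers of $\|P\|$ are optimal.
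\end{abstract}

\section{Introduction}

A controller designed from data inherits the errors of the fitted model, and feedback can amplify these errors into instability. An engineer therefore needs to know how much data makes the design safe, and how quickly its performance improves afterwards. The Linear Quadratic Regulator (LQR) is the standard setting in which to ask both questions.

Dean, Mania, Matni, Recht, and Tu~\cite{dean} gave an end-to-end answer by combining least squares with robust synthesis. Their relative error is of order $\sqrt{(n+p)/N}$. Later work showed that \emph{certainty equivalence}, which treats the estimate as exact, attains the rate $1/N$~\cite{mania,sf,wagenmaker}. These faster guarantees start only after a burn-in that is a high power of the norm of the Riccati solution, which has suggested that the fast rate is paid for with extra data.

In this paper we find the correct powers. With the difficulty of a system measured by its Riccati solution, certainty equivalence has the optimal rate and, up to logarithms, the optimal burn-in.

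\subsection{Problem Statement and Our Contributions}

Consider a stabilizable system
\[
x_{t+1}=A_\star x_t+B_\star u_t+w_t,\qquad x_t\in\R^n,\quad u_t\in\R^p,
\]
with independent noises $w_t\sim\Ncal(0,\sigma_w^2I)$ and unknown parameter $\theta_\star=[A_\star\ B_\star]$. The stage cost is $x^*Qx+u^*Ru$ with $Q,R$ positive definite. Multiplying both by a scalar changes no relative error, so we assume $Q\succeq I$ and $R\succeq I$. A \emph{controller} is a finite dimensional, causal, linear time-invariant state feedback law. Let $J(\bK)$ be its long-run average cost divided by $\sigma_w^2$, with $J(\bK)=\infty$ if it is not internally stabilizing.

For stabilizable $\theta$, let $P(\theta)$ be the stabilizing Riccati solution and $K(\theta)$ the optimal gain. Write $P_\star,K_\star$ for their values at $\theta_\star$, and set
\[
J_\star=\tr P_\star,\qquad M=\|P_\star\|,\qquad r=\frac{\tr P_\star}{\|P_\star\|}\in[1,n].
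\]
Thus $J_\star$ is the optimal cost and $r$ is the effective rank of $P_\star$. Here $\|\cdot\|$ is the operator norm, and we also write $|v|_X^2=v^*Xv$. The constants $c,C$, and those hidden by $\lesssim$, $\asymp$ and $\Theta$, are universal.

As in~\cite{dean}, we observe $N$ independent rollouts of length $T\ge2$, started at $x_0=0$ and driven by independent inputs $u_t\sim\Ncal(0,\sigma_u^2I)$. Fix $1\le m\le T-1$. For each of the last $m$ transitions we regress $x_{t+1}$ on $(x_t,u_t)$ across the rollouts, and we let $\wh\theta$ be the average of these $m$ estimates. For $m=1$ this is the estimator analyzed in~\cite{dean}. Let $\lambda$ be the smallest eigenvalue of the covariance of $(x_{T-m},u_{T-m})$. It is at least $\min\{\sigma_u^2,\sigma_w^2\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2]$, and suppose that $N\ge8(n+p)+16\log(2m/\delta)$ and
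\[
Nm\ge C\,\frac{\sigma_w^2}{\lambda}\,M^2\big(r+p+\log(1/\delta)\big).
\]
Then, with probability at least $1-\delta$, the model $\wh\theta$ is stabilizable, the gain $\wh K=K(\wh\theta)$ stabilizes the true system, and
\[
\frac{J(\wh K)-J_\star}{J_\star}\le C\,\frac{\sigma_w^2}{\lambda}\cdot\frac{M^2\big(p+\log(1/\delta)\big)}{Nm}.
\]
\end{theorem}

The bound has no higher order terms. It requires neither controllability nor open-loop stability, and it does not involve $\|A_\star\|$ or $\|B_\star\|$.

The theorem also applies where robust synthesis over operator norm balls is infeasible. Take $A_\star=\diag(1,0,\dots,0)$, $B_\star=e_1/n$, $T=2$, and unit costs and variances. Then $M\asymp n$ and $r\le2$, so $O(n^2)$ rollouts suffice. However, $\|\wh B-B_\star\|$ is of order $\sqrt{n/N}$, which exceeds the distance from $\theta_\star$ to the unstabilizable model $[A_\star\ 0]$ until $N$ is of order $n^3$.

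Our second result treats arbitrary model errors. Suppose $\|\wh A-A_\star\|\le\epsilon_A$ and $\|\wh B-B_\star\|\le\epsilon_B$. Theorem~4.1 of~\cite{dean} gives relative error $O(\zeta_0)$ when
\begin{equation}\label{eq:zeta0}
\zeta_0:=(\epsilon_A+\epsilon_B\|K_\star\|)\sup_{|z|=1}\|(zI-A_\star-B_\star K_\star)^{-1}\|\le1/5.
\end{equation}

\begin{theorem}\label{thm:det}
Let $\wh\theta=\theta_\star+\Delta$ be any estimate.
\begin{enumerate}
\item[(a)] If $\|\Delta\|\le1/(10M)$, then $\wh K=K(\wh\theta)$ exists, stabilizes $\theta_\star$, and satisfies
\[
J(\wh K)-J_\star\le\min\big\{80M^2\|\Delta\|^2J_\star,\ 100M^3\|\Delta\|_F^2\big\}.
\]
\item[(b)] Given $\wh\theta$ and valid error bounds $\epsilon_A,\epsilon_B>0$, the rule of Section~\ref{sec:safe} returns a controller with relative error at most $C\min\{\zeta_0,\ M^2(\epsilon_A+\epsilon_B)^2\}$ whenever \eqref{eq:zeta0} holds.
\end{enumerate}
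\end{theorem}

Part (b) gives the fast rate under the original hypothesis of~\cite{dean}. In Section~\ref{sec:lower} we show that no synthesis method can improve any of the three powers of $M$ in part (a), or replace the bound in part (b) by $O(\zeta_0^2)$. We also prove statistical lower bounds, which give the following characterization.

\begin{theorem}\label{thm:minimax}
Let $Q=I$, $R=I$, $\sigma_u=\sigma_w=1$, $T=2$, and $\Mb\ge2$.
\begin{enumerate}
\item[(a)] Consider all systems with $n$ states, $p$ inputs, and $\|P_\star\|\le\Mb$. For $0<\varepsilon\le c\Mb\min\{n,p\}$, the number of rollouts necessary and sufficient to guarantee $J(\bK)-J_\star\le\varepsilon$ with probability $7/8$ is $\Theta(\Mb^3np/\varepsilon)$.
\item[(b)] Consider all systems with $p$ inputs, any number of states, $\|P_\star\|\le\Mb$, and $\tr P_\star\le\Mb\rb$, where $\rb\ge1$. For $0<\varepsilon\le c$ and $0<\delta\le1/8$, let $N_\star$ be the least number of rollouts with which some procedure guarantees relative error $\varepsilon$ with probability $1-\delta$. Then
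\[
\Mb^2\,\frac{p+\log(1/\delta)}{\varepsilon}\ \lesssim\ N_\star\ \lesssim\ \Mb^2\Big(\rb+\frac{p+\log(1/\delta)}{\varepsilon}\Big).
\]
If $\rb\ge C$ and $\Mb\ge\log^C\rb$, then also $N_\star\ge\Mb^2\rb/\log^C\rb$.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

\paragraph{Perturbation bounds.}
Mania, Tu, and Recht~\cite{mania} proved that the excess cost of certainty equivalence is quadratic in the model error. They also noted that synthesis under a robustness constraint reduces to certainty equivalence when the error is small, and Theorem~\ref{thm:det}(b) builds on that observation. Simchowitz and Foster~\cite{sf} obtained the bound $142M^8\|\Delta\|_F^2$ within a radius of order $M^{-5}$. Perdomo et al.~\cite{perdomo} work within a radius of order $M^{-3}$, and they obtain dimension-free results when the noise covariance has a decaying spectrum. Newton, Balzano, and Seiler~\cite{newton} recently bounded Riccati perturbations in the frequency domain, allowing singular $Q$. Theorem~\ref{thm:det}(a) has the factor $M^3$ and the radius $M^{-1}$.

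\paragraph{Statistical rates.}
Certainty equivalence is asymptotically optimal on each instance, as shown by Wagenmaker, Simchowitz, and Jamieson~\cite{wagenmaker}. Fujinami et al.~\cite{fujinami} compare the known burn-in times. These scale as $M^{10}$ for certainty equivalence and $M^{11}$ for domain randomization. For a minimax robust controller they lie between $M^4$ and $M^{10}$, depending on the instance. Theorem~\ref{thm:main} has $M^2$, although its leading constant is optimal only in the minimax sense. When $p\le n$ and system norms are treated as constants, the order $np/(NT)$ of the additive error was already known: Lee et al.~\cite{lee} prove the lower bound and deduce the upper bound from~\cite{mania,tu}.

\paragraph{Hard instances.}
Slow, weakly actuated scalar systems appear as hard instances in~\cite{lee}, and we use a matrix version of them. Tsiamis et al.~\cite{tsiamis} and Zeng et al.~\cite{zeng} show that stabilization can take exponentially many samples, using chain systems that are hard to distinguish and hard to stabilize simultaneously. Our burn-in bound follows this pattern, but it keeps $\|P_\star\|$ below a prescribed level and draws its hardness from the dimension.

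\paragraph{Techniques.}
The identities in Section~\ref{sec:facts} are forms of classical $\mathcal H_2$ theory~\cite{zdg}, of the cost difference formula~\cite{fazel}, and of the system response calculus in~\cite{dean}. The proof of Theorem~\ref{thm:main} is a stochastic counterpart of the self-bounding ODE method of~\cite{sf}. That method follows $P(\theta)$ along a line segment. We follow it along a martingale, where first order terms average out. The effective rank plays the same role as in covariance estimation~\cite{kl}.

\section{System Identification through Averaged Least-Squares}

We need only one property of the estimator. Call $(\theta_t)_{0\le t\le1}$ an \emph{$s$-diffusion} if
\[
\theta_t=\theta_\star+\int_0^t d\mathcal B_v\,\Lambda_v,
\]
where $\mathcal B$ is a standard $n\times(n+p)$ Brownian motion and $\Lambda$ is a predictable process of square matrices with $\|\Lambda_v\|\le s$.

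\begin{lemma}\label{lem:embed}
Let $N\ge8(n+p)+16\log(2m/\delta)$ and $s^2=4\sigma_w^2/(\lambda Nm)$. On a suitable probability space there is an $s$-diffusion with $\theta_1=\wh\theta$ with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
Let the rows of $Z_t$ and $W_t$ be the vectors $(x_t,u_t)$ and $w_t$ of the $N$ rollouts. Then
\[
\wh\theta-\theta_\star=\frac1m\sum_{t=T-m}^{T-1}W_t^*Z_t(Z_t^*Z_t)^{-1}.
\]
Split $[0,1]$ into $m$ equal intervals, one for each $t$ in increasing order. Generate $W_t^*/(\sigma_w\sqrt m)$ as the increment of a standard $n\times N$ Brownian motion $\mathcal W$ over the interval of $t$. Put all inputs and all earlier noises in the initial $\sigma$-field. The matrix $O_t=Z_t(Z_t^*Z_t)^{-1/2}$ is known at the start of its interval and has orthonormal columns. Hence $d\mathcal B=d\mathcal W\,O_t$ defines a standard Brownian motion, and $\wh\theta-\theta_\star=\int_0^1d\mathcal B\,\Lambda$ with $\Lambda=\sigma_w(mZ_t^*Z_t)^{-1/2}$.

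The rows of $Z_t$ are independent centered Gaussians with covariance
\[
\diag\Big(\sum_{j<t}A_\star^j(\sigma_u^2B_\star B_\star^*+\sigma_w^2I)(A_\star^j)^*,\ \sigma_u^2I\Big)\succeq\lambda I.
\]
By~\cite[Corollary~5.35]{vershynin}, with probability at least $1-\delta/(2m)$,
\[
\sigma_{\min}(Z_t)\ge\sqrt\lambda\,\big(\sqrt N-\sqrt{n+p}-\sqrt{2\log(2m/\delta)}\big)\ge\sqrt{\lambda N}/2.
\]
Replace $\Lambda$ by zero on each interval where $\sigma_{\min}(Z_t)<\sqrt{\lambda N}/2$, and take a union bound.
\end{proof}

\section{Nominal and Robust Synthesis}

\subsection{Useful Facts about System Responses}\label{sec:facts}

Fix a stabilizable $\theta=[A\ B]$, with $P=P(\theta)$ and $K=K(\theta)$. Let $S=\diag(Q,R)\succeq I$, and define
\[
F=\begin{bmatrix}I\\K\end{bmatrix},\qquad U=\begin{bmatrix}0\\I_p\end{bmatrix},\qquad L=\theta F,\qquad H=S+\theta^*P\theta,\qquad\Psi=U^*HU.
\]
The Riccati equation says that
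\begin{equation}\label{eq:bellman}
|z|_H^2-|x|_P^2=|u-Kx|_\Psi^2\qquad\text{for all }z=(x,u).
\end{equation}
In particular $F^*H=[P\ 0]$. Let $\Lcal(X)=\sum_{t\ge0}(L^t)^*XL^t$. Since $P=\Lcal(F^*SF)$ and $F^*SF\succeq I$,
\begin{equation}\label{eq:lyap}
\Lcal(I)\preceq P,\qquad\Lcal(P)\preceq\|P\|P,\qquad L^*PL\preceq(1-1/\|P\|)P.
\end{equation}
The stabilizable models form an open set. On it $P(\cdot)$ and $K(\cdot)$ are smooth, by the implicit function theorem and the invertibility of $X\mapsto X-L^*XL$.

We write transfer functions in the delay variable $\omega$. The symbol $\int$ without limits denotes the average over $|\omega|=1$. Let $\|\mathbf G\|_2^2=\int\|\mathbf G\|_F^2$ and $\|\mathbf G\|_\infty=\sup_{|\omega|=1}\|\mathbf G\|$. Let $\Pi$ be the orthogonal projection onto strictly positive powers of $\omega$. Subscripts $x$ and $u$ select the first $n$ and the last $p$ rows.

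A stable real-rational $\wt\bP$ is \emph{achievable} for $\theta$ if $\wt\bP_x=\omega(\theta\wt\bP+I)$. The achievable functions are exactly the closed-loop maps $w\mapsto(x,u)$ of stabilizing controllers~\cite[Theorem~3.1]{dean}, and the corresponding cost is $\|S^{1/2}\wt\bP\|_2^2$. Define
\[
\bZ=(I-\omega F\theta)^{-1},\qquad\bP=\omega\bZ F=\omega F(I-\omega L)^{-1},\qquad\bY=\bZ U\Psi^{-1/2}.
\]
Then $\bP$ is the response of $K$, and $\bY_x=\omega\theta\bY$. Parseval's identity gives $\int\bZ^*S\bZ=H$ and $\int\bP^*S\bP=P$.

\begin{lemma}\label{lem:facts}
On the unit circle,
\begin{equation}\label{eq:circle}
\bY^*S\bY=I,\qquad\bY^*S\bP=\omega\bY_x^*P,\qquad\bP^*S\bP\preceq4P^2.
\end{equation}
Consequently $\|P\bY_x\|_2^2\le\tr P$. If $\wt\bP$ is achievable and $\bV=\Psi^{1/2}(\wt\bP_u-K\wt\bP_x)$, then
\begin{equation}\label{eq:pyth}
\wt\bP=\bP+\bY\bV,\qquad\bV=\Pi[\bY^*S\wt\bP],\qquad\int\wt\bP^*S\wt\bP=P+\int\bV^*\bV.
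\end{equation}
\end{lemma}

\begin{proof}
From $S=H-(F\theta)^*H(F\theta)$ we get $\bZ^*S\bZ=\bZ^*H+H\bZ-H$. Since $U^*HF=0$, we have $U^*H\bZ=U^*H$, so $U^*\bZ^*S\bZ=U^*\bZ^*H$. Multiplying on the right by $U$ and by $\omega F$ gives the two identities in \eqref{eq:circle}. Next,
\[
|\bP y|_S^2=2\operatorname{Re}\,y^*P(I-\omega L)^{-1}y-|y|_P^2\le2|Py|\,|\bP y|_S,
\]
which gives the inequality. The two identities imply $\|P\bY_x\|_F\le\|S^{1/2}\bP\|_F$, and hence $\|P\bY_x\|_2^2\le\tr P$.

Finally, $\wt\bP=\omega F(\theta\wt\bP+I)+U\Psi^{-1/2}\bV$, which rearranges to $\wt\bP=\bP+\bY\bV$. The rest of \eqref{eq:pyth} follows because $\bV$ contains only positive powers of $\omega$, and $\omega\bY_x^*P$ contains none.
\end{proof}

We also use the small gain theorem, in the form of~\cite[Lemma~3.4]{dean}. If a controller has response $\bP_0$ on $\theta$ and $\|\Delta\bP_0\|_\infty<1$, then it stabilizes $\theta+\Delta$, where its response is
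\begin{equation}\label{eq:sg}
\bP_1=\bP_0(I-\Delta\bP_0)^{-1}=\bP_0+\bP_0\Delta\bP_1.
\end{equation}
If $\rho=\|\Delta\|\,\|S^{1/2}\bP_0\|_\infty<1$, the second expression shows that on the unit circle
\begin{equation}\label{eq:sg2}
\bP_1^*S\bP_1\preceq(1-\rho)^{-2}\,\bP_0^*S\bP_0.
\end{equation}

\subsection{Certainty Equivalence under Worst-Case Error}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
Unadorned symbols refer to $\theta_\star$ and hatted ones to $\wh\theta$. Let $\bP'$ be the response of $K_\star$ on $\wh\theta$. By \eqref{eq:circle}, we may apply \eqref{eq:sg2} with $\rho\le1/5$. So $\wh\theta$ is stabilizable, and
\[
\|S^{1/2}\bP'\|_\infty\le\tfrac52M,\qquad\wh P\preceq\int\bP'^*S\bP'\preceq\big(\tfrac54\big)^2P,\qquad\|S^{1/2}\wh\bP\|_\infty\le2\|\wh P\|\le\tfrac{25}8M.
\]
Now apply \eqref{eq:sg2} in the other direction, with $\rho\le5/16$. The gain $\wh K$ stabilizes $\theta_\star$, and its response $\wt\bP$ there satisfies
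\[
\|S^{1/2}\wt\bP\|_\infty\le\tfrac{50}{11}M,\qquad\wt P:=\int\wt\bP^*S\wt\bP\preceq\big(\tfrac{20}{11}\big)^2P,\qquad\wh\bP-\wt\bP=\wt\bP\Delta\wh\bP.
\]

The stable function $\bY'=\bY+\bP'\Delta\bY$ obeys $\bY'_x=\omega\wh\theta\bY'$. Thus $\wh\bP+\bY'\mathbf G$ is achievable for $\wh\theta$ for every stable, strictly causal $\mathbf G$. Optimality of $\wh\bP$ forces $\Pi[\bY'^*S\wh\bP]=0$. Subtracting this from the formula for $\bV$ in \eqref{eq:pyth} gives
\[
\bV=-\Pi\big[\bY^*S\wt\bP\Delta\wh\bP+(\bP'\Delta\bY)^*S\wh\bP\big].
\]
Recall that $\|\bY\|\le\|S^{1/2}\bY\|=1$ on the circle. Measuring the last factor of each term in $L^2$ gives
\begin{equation}\label{eq:Vy}
\|\bV y\|_2\le\big(\tfrac{50}{11}+\tfrac52\big)M\|\Delta\|\cdot\tfrac54|y|_P\le\sqrt{80}\,M\|\Delta\|\,|y|_P.
\end{equation}
Measuring $S^{1/2}\wt\bP\Delta$ and $S^{1/2}\bP'\Delta$ in $L^2$ instead gives
\[
\|\bV\|_2\le\big(\tfrac{20}{11}+\tfrac54\big)\sqrt M\|\Delta\|_F\cdot\tfrac{25}8M\le10M^{3/2}\|\Delta\|_F.
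\]
Since $J(\wh K)-J_\star=\|\bV\|_2^2$, both bounds follow.
\end{proof}

\subsection{Combining the Two Controllers}\label{sec:safe}

For a response $\bP_0$, let $\zeta(\bP_0)=\sqrt2\,\|\diag(\epsilon_AI,\epsilon_BI)\bP_0\|_\infty$, so that $\|\Delta\bP_0\|_\infty\le\zeta(\bP_0)$. The robust program of~\cite{dean} minimizes $\|S^{1/2}\bP_0\|_2/(1-\zeta(\bP_0))$ over responses that are achievable for $\wh\theta$ and have $\zeta(\bP_0)<1$. We call the controller of any solution within a factor $1+\epsilon_A$ of the infimum the \emph{robust controller}.

Let $\epsilon=\epsilon_A+\epsilon_B$ and $\wh\eta=\epsilon\|\wh P\|$, with $\wh\eta=\infty$ if $\wh\theta$ is not stabilizable. For a universal constant $C_0$ fixed below, our rule is:
\begin{quote}
Return $\wh K$ if $\wh\eta\le1/20$ and $\zeta(\wh\bP)\ge C_0\wh\eta^{\,2}$. Otherwise return the robust controller.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
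Keep the notation of the previous proof. Let $\eta=\epsilon M$ and $\zeta=\zeta(\bP)$. Then $\epsilon_A\le\zeta\le\sqrt2\zeta_0<1/3$. We show that the relative error is $O(\min\{\zeta,\eta^2\})$.

The robust controller has relative error $O(\zeta)$, by the argument of~\cite{dean}. Indeed, \eqref{eq:sg} shows that the objective bounds the square root of the true cost, and that $\bP'$ is feasible with objective at most $\sqrt{J_\star}/(1-2\zeta)$.

If $\eta\le1/10$, the previous proof gives $\wh\eta\le\frac{25}{16}\eta$. So $\wh\eta>1/20$ implies $\eta\ge1/32$. In this case $\zeta\lesssim\eta^2$, and the robust controller is good enough.

Suppose now that $\wh\eta\le1/20$. Applying \eqref{eq:sg2} to $\wh\bP$ gives $\eta\le\wh\eta/0.81\le1/10$. Hence part (a) applies and $\eta\asymp\wh\eta$. We claim that $|\zeta-\zeta(\wh\bP)|\le C_1\wh\eta^{\,2}$ for a universal $C_1$.

The coefficient of $\omega^{t+1}$ in $\bV$ is $X\wt L^t$, where $X=\Psi^{1/2}(\wh K-K_\star)$ and $\wt L=A_\star+B_\star\wh K$. As in \eqref{eq:lyap}, $\wt L$ contracts $|\cdot|_{\wt P}^2$ by the factor $1-1/\|\wt P\|$. Split time into blocks of length $b=\lceil\|\wt P\|\rceil\lesssim M$, and use Cauchy--Schwarz and \eqref{eq:Vy} on each block. Since $P\preceq\wt P$,
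\[
\sum_{t\ge0}|X\wt L^ty|\lesssim\sqrt b\,\eta\sum_{j\ge0}|\wt L^{jb}y|_{\wt P}\lesssim M\eta|y|.
\]
Thus $\|\wh\bP-\bP\|_\infty\le\|\wt\bP\Delta\wh\bP\|_\infty+\|\bV\|_\infty\lesssim M\eta$. Multiplying by $\sqrt2\epsilon$ proves the claim.

Take $C_0=C_1+1$. If the rule returns $\wh K$, then $\eta^2\lesssim\zeta$ and the error is $O(\eta^2)$. Otherwise $\zeta\lesssim\eta^2$ and the error is $O(\zeta)$.
\end{proof}

\section{Sub-optimality Guarantees}

Inserting an operator norm error bound into Theorem~\ref{thm:det} would give Theorem~\ref{thm:main} with $n+p$ in both the burn-in and the rate. To do better we use the randomness of the error.

\begin{theorem}\label{thm:diff}
Let $(\theta_t)$ be an $s$-diffusion, let $\ell\ge1$, and suppose that $s^2M^2(r+p+\ell)\le c$. With probability at least $1-3e^{-\ell}$, the gain $K(\theta_1)$ exists, stabilizes $\theta_\star$, and satisfies
\[
J(K(\theta_1))-J_\star\le Cs^2M^2(p+\ell)J_\star.
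\]
\end{theorem}

Theorem~\ref{thm:main} follows from this result and Lemma~\ref{lem:embed}, with $\ell=\log(6/\delta)$.

We begin with two lemmas. For a smooth function $f$ of the model, write
\[
f(\theta+E)=f(\theta)+f_1(E)+f_2(E)+O(\|E\|^3),
\]
with $f_1$ linear and $f_2$ quadratic. The symbol $\E_G$ denotes expectation over $E=G\Lambda$, where $G$ is an $n\times(n+p)$ standard Gaussian matrix and $\Lambda$ is any fixed square matrix with $\|\Lambda\|\le1$. The first lemma is proved in Appendix~\ref{app:deriv}.

\begin{lemma}\label{lem:deriv}
At a stabilizable $\theta$, let $\mu=\|P\|$, $\chi=\tr P$, and $D=D(E)=\Psi^{-1/2}U^*H_1(E)F$. Then $P_1=F^*H_1F$ and $P_2=F^*H_2F-D^*D$. For all vectors $y,z$ and all $a$ in the range of $U$,
\begin{gather}
|y^*P_1(E)y|\le4\mu\|E\|_F|y|_P^2,\qquad|a^*H_1(E)z|\le2\sqrt\mu\,\|E\|_F|a|_H|z|_H,\label{eq:d1}\\
\E_GP_2\preceq12\mu\chi P,\qquad\E_GH_2\preceq12\mu\chi H,\qquad\E_GD^*D\preceq4p\mu P,\label{eq:d2}\\
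|\E_G\,y^*P_1(E)Ez|\le4\sqrt\mu\,\chi\,|y|_P|z|,\label{eq:d3}\\
\big\|\Psi^{-1/2}U^*(\E_GH_2)FP^{-1/2}\big\|_F\le6\sqrt{p\mu}\,\chi+4p\mu\sqrt\chi.\label{eq:d4}
\end{gather}
\end{lemma}

The second lemma turns such local bounds into moment bounds. We write $\|\cdot\|_{L^j}$ for the $L^j$ norm of a random variable.

\begin{lemma}\label{lem:ito}
Suppose an $s$-diffusion stays in a set $\Omega$ up to a stopping time $\tau\le1$. Let $f$ be positive and smooth near $\Omega$, and let $\alpha,\beta\ge0$. Assume that $|f_1(E)|\le\sqrt\beta\,\|E\|_Ff$ and $\E_Gf_2\le\alpha f$ on $\Omega$, for all $E$ and $\Lambda$. Then for $j\ge1$,
\[
\|f(\theta_\tau)\|_{L^j}\le f(\theta_\star)\exp\big(s^2(\alpha+j\beta/2)\big).
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $f(\theta_t)$ has drift at most $s^2\alpha f$ and quadratic variation rate at most $s^2\beta f^2$. So $f(\theta_t)^j\exp(-s^2(j\alpha+j^2\beta/2)t)$, stopped at $\tau$, is a nonnegative local supermartingale. Apply Fatou's lemma.
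\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $q=\lceil r\rceil$ and $k=q+p+\ell+2\ge5$. By the choice of $c$, the quantity $s^2M^2k$ is as small as we wish. In this proof $\bZ,\bP,\bY$ refer to $\theta_\star$, while $P,K,H,\Psi,F$ refer to a variable model $\theta$. We write $\Delta_t=\theta_t-\theta_\star$.

\smallskip\noindent\emph{Step 1: localization.}
Let $\Sigma=\sum_{t\ge0}L_\star^t(L_\star^t)^*=\int\bP_x\bP_x^*$. By \eqref{eq:lyap},
\[
\tr(\Sigma P_\star)\le MJ_\star,\qquad\|P_\star^{1/2}\Sigma P_\star^{1/2}\|\le\sum_{t\ge0}\|P_\star^{1/2}L_\star^t\|^2\le M^2.
\]
Define the potential
\[
\phi(\theta)=\big(\E_y|y|_{P(\theta)}^{2q}\big)^{1/q},\qquad y\sim\Ncal(0,I+\Sigma/M).
\]
With $X=P^{1/2}(I+\Sigma/M)P^{1/2}$, we have $\phi\asymp\tr X+q\|X\|$. The upper bound is Bernstein's inequality for a weighted sum of squared Gaussians. The lower bound follows from Jensen's inequality and from the moments of the largest term in that sum. Hence $\phi(\theta_\star)\lesssim J_\star=Mr$. On the set $\Omega$ of stabilizable models with $\phi(\theta)\le e^2\phi(\theta_\star)$, we therefore have
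\begin{equation}\label{eq:omega}
\|P\|\lesssim M,\qquad\tr P\lesssim Mr,\qquad\tr(\Sigma P)\lesssim MJ_\star,\qquad\|P^{1/2}\Sigma^{1/2}\|\lesssim M.
\end{equation}

The set $\Omega$ is closed. To see this, note that $K^*K\preceq P$, so along a convergent sequence in $\Omega$ we may assume that $P$ and $K$ converge. The limits satisfy $P=F^*SF+L^*PL$, which shows that the limiting model is stabilizable.

Define the $p\times p$ matrix function $\bX_t=\bY_x^*P(\theta_t)\Delta_t\bY$. Let $\tau$ be the first time at which $\phi(\theta_t)\ge e^2\phi(\theta_\star)$ or $\|\bX_t\|_\infty\ge1/4$, and let $\tau=1$ if there is no such time. Since $\Omega$ is closed and the stabilizable set is open, the path stays in $\Omega$ up to time $\tau$.

For fixed $y\ne0$, apply Lemma~\ref{lem:ito} to $f=|y|_P^2$. By \eqref{eq:d1}, \eqref{eq:d2} and \eqref{eq:omega}, we can take $\alpha\lesssim M^2r$ and $\beta\lesssim M^2$. Thus
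\begin{equation}\label{eq:ymom}
\big\||y|_{P(\theta_\tau)}^2\big\|_{L^k}\le e\,|y|_{P_\star}^2.
\end{equation}
Since $k\ge q$, Minkowski's integral inequality gives $\|\phi(\theta_\tau)\|_{L^k}\le e\,\phi(\theta_\star)$. By Markov's inequality,
\begin{equation}\label{eq:bad1}
\mathbb P\big(\phi(\theta_\tau)\ge e^2\phi(\theta_\star)\big)\le e^{-k}.
\end{equation}

\smallskip\noindent\emph{Step 2: the function $\bX_\tau$ is small.}
Fix a real unit vector $z$. Let $w=(\theta-\theta_\star)z$ and $f=|w|_P^2+\gamma$, where $\gamma=s^2Mk$. Then
\[
f_1=w^*P_1w+2w^*PEz,\qquad f_2=w^*P_2w+2w^*P_1Ez+|Ez|_P^2.
\]
On $\Omega$, the bounds \eqref{eq:d1}--\eqref{eq:d3} and $\E_G|Ez|_P^2\le\tr P$ give
\[
|f_1|\lesssim\big(M|w|_P^2+\sqrt M|w|_P\big)\|E\|_F,\qquad\E_Gf_2\lesssim M^2r|w|_P^2+Mr.
\]
So Lemma~\ref{lem:ito} applies with $\alpha\lesssim M^2r+Mr/\gamma$ and $\beta\lesssim M^2+M/\gamma$. As $s^2(\alpha+k\beta)\lesssim1$, we get $\|f(\theta_\tau)\|_{L^k}\lesssim\gamma$. Together with \eqref{eq:ymom} and Cauchy--Schwarz, this yields
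\[
\|x^*P(\theta_\tau)\Delta_\tau z\|_{L^k}\lesssim s\sqrt{Mk}\,|x|_{P_\star}|z|
\]
for all fixed real $x,z$, and hence for complex ones. The unit sphere of $\mathbb C^p$ has a $1/4$-net with at most $9^{2p}$ points, and $9^{4p/k}\le9^4$. Therefore, for fixed complex matrices $X,X'$ with $p$ columns,
\begin{equation}\label{eq:bilinear}
\big\|\,\|X^*P(\theta_\tau)\Delta_\tau X'\|\,\big\|_{L^k}\le\eta\,M^{-1/2}\|P_\star^{1/2}X\|\,\|X'\|,\qquad\eta:=CsM\sqrt k.
\end{equation}

We next pass to the supremum over frequencies. Let $\nu(\omega)=M^{-1/2}\|P_\star^{1/2}\bY_x(\omega)\|\le1$. Since $\nu^2\le\|P_\star\bY_x\|/M$, Lemma~\ref{lem:facts} gives $\int\nu^4\le r/M$. Let a dot denote the derivative in $\arg\omega$. Then $\dot\bY=i\bP\theta_\star\bY$, so $\|\dot\bY\|\le\|\bP\|\|\bY_x\|\le2M$. By \eqref{eq:bilinear}, the $L^k$ norms of $\|\bX_\tau(\omega)\|$ and $\|\dot\bX_\tau(\omega)\|$ are at most $\eta\nu(\omega)$ and $4M\eta$, respectively. The fundamental theorem of calculus gives
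\[
\|\bX_\tau\|_\infty^k\le\int\|\bX_\tau\|^k+2\pi k\int\|\bX_\tau\|^{k-1}\|\dot\bX_\tau\|.
\]
By H\"older's inequality, and since $k-1\ge4$ and $r\le k$,
\[
\E\|\bX_\tau\|_\infty^k\le\eta^k\Big(1+8\pi kM\int\nu^4\Big)\le\eta^k(1+8\pi kr)\le(C\eta)^k.
\]
For small $c$ we conclude that
\begin{equation}\label{eq:bad2}
\mathbb P\big(\|\bX_\tau\|_\infty\ge1/4\big)\le e^{-k}.
\end{equation}

\smallskip\noindent\emph{Step 3: the gain is accurate.}
Define
\[
g(\theta)=\|\Psi^{1/2}(K_\star-K)\Sigma^{1/2}\|_F^2=\tr\big(\Sigma(F_\star^*HF_\star-P)\big),
\]
where the equality is \eqref{eq:bellman}. At a point of $\Omega$, write $F_\star\Sigma^{1/2}=a+b$ with $a=U(K_\star-K)\Sigma^{1/2}$ and $b=F\Sigma^{1/2}$. Then $\tr(a^*Ha)=g$ and $\tr(b^*Hb)=\tr(\Sigma P)\lesssim MJ_\star$. The formulas for $P_1$ and $P_2$ in Lemma~\ref{lem:deriv} give
\[
g_1=\tr\big(a^*H_1(a+2b)\big),\qquad g_2=\tr(a^*H_2a)+2\tr(a^*H_2b)+\tr(\Sigma D^*D).
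\]
Applying \eqref{eq:d1} column by column, we get $|g_1|^2\lesssim Mg(g+MJ_\star)\|E\|_F^2$.

By \eqref{eq:d2}, the expectations of the first and last terms of $g_2$ are at most $CM^2rg$ and $CpM^2J_\star$. For the middle term, \eqref{eq:d4} and \eqref{eq:omega} give
\[
|\E_G\tr(a^*H_2b)|\lesssim\sqrt g\,\big(\sqrt{pM}\,J_\star+pM\sqrt{J_\star}\big)M\lesssim\sqrt{M^2kg}\,\sqrt{pM^2J_\star}.
\]
Hence $\E_Gg_2\lesssim M^2kg+pM^2J_\star$.

Now take $j=p+\ell$ and $f=g+\gamma'$, where $\gamma'=s^2M^2J_\star j$. Lemma~\ref{lem:ito} applies with $\alpha\lesssim M^2k+pM^2J_\star/\gamma'$ and $\beta\lesssim M+M^2J_\star/\gamma'$. Again $s^2(\alpha+j\beta)\lesssim1$. Since $g(\theta_\star)=0$, Markov's inequality gives
\begin{equation}\label{eq:bad3}
\mathbb P\big(g(\theta_\tau)\ge C\gamma'\big)\le e^{-j}.
\end{equation}

\smallskip\noindent\emph{Step 4: return to the true system.}
Assume that none of the events in \eqref{eq:bad1}, \eqref{eq:bad2} and \eqref{eq:bad3} occurs. Then $\tau=1$, $g(\theta_1)\le C\gamma'$, and $\|\bX_t\|_\infty\le1/4$ for all $t$. Let
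\[
\mathbf T_t=\Psi(\theta_t)^{1/2}\begin{bmatrix}-K(\theta_t)&I\end{bmatrix}\bY.
\]
For $|\omega|=1$ and $v\in\mathbb C^p$, the vector $z=(x,u)=\bY(\omega)v$ satisfies $|z|_S=|v|$ and $\theta_\star z=\omega^{-1}x$. The identity \eqref{eq:bellman} for the model $\theta_t$ therefore gives
\begin{equation}\label{eq:return}
|\mathbf T_tv|^2=|v|^2+|\omega^{-1}x+\Delta_tz|_{P(\theta_t)}^2-|x|_{P(\theta_t)}^2\ge|v|^2-2|v^*\bX_tv|\ge\tfrac12|v|^2.
\end{equation}

Suppose $A_\star+B_\star K(\theta_t)$ had an eigenvalue $\omega^{-1}$ of modulus one, with eigenvector $x$. The vector $z=(x,K(\theta_t)x)$ satisfies $(I-\omega F_\star\theta_\star)z=U(K(\theta_t)-K_\star)x$. So $z=\bY(\omega)v$ for some $v\ne0$, and $\mathbf T_t(\omega)v=0$. This contradicts \eqref{eq:return}. The closed loop is stable at $t=0$, so by continuity it is stable at $t=1$.

Finally, write the response of $K(\theta_1)$ on $\theta_\star$ as $\bP+\bY\bV$, using \eqref{eq:pyth}. This response is annihilated by $[-K(\theta_1)\ \ I]$, so
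\[
\mathbf T_1\bV=\Psi(\theta_1)^{1/2}(K(\theta_1)-K_\star)\bP_x.
\]
By \eqref{eq:return}, $J(K(\theta_1))-J_\star=\|\bV\|_2^2\le2g(\theta_1)\lesssim s^2M^2(p+\ell)J_\star$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Unless stated otherwise, $Q$ and $R$ are identity matrices in this section. A procedure may be randomized and may return a dynamic controller. We first bound the rate, for every rollout length.

\begin{proposition}\label{prop:rate}
Let $\Mb\ge2$, $0<\delta\le1/8$, and $0<\varepsilon\le c\Mb\min\{n,p\}$. Suppose a procedure achieves $J(\bK)-J_\star\le\varepsilon$ with probability $1-\delta$ on every system with $n$ states, $p$ inputs, and $\|P_\star\|\le\Mb$. Then
\[
NT\gtrsim\frac{\sigma_w^2}{\sigma_u^2}\cdot\frac{\Mb^3\big(np+\log(1/\delta)\big)}{\varepsilon}.
\]
\end{proposition}

\begin{proof}
Let $d=\min\{n,p\}$, $a=1-1/\Mb$, and $0<\beta\le1/\Mb$. Consider $A=aI$ and $B=\beta O$, where all $d$ singular values of $O$ equal one. The Riccati equation decouples in the singular vectors of $O$. Each eigenvalue of $P$ is at most $1/(1-a^2)\le\Mb$. On the range of $O$, the eigenvalue $\varrho$ solves
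\[
\varrho=1+\frac{a^2\varrho}{1+\varrho\beta^2}\ge1+(1-3/\Mb)\varrho,
\]
so $\varrho\ge\Mb/3$. The optimal gain is thus $-\kappa B^*$, where $\kappa=a\varrho/(1+\varrho\beta^2)\in[\Mb/9,\Mb]$ does not depend on $O$.

Let $\mathcal E_B(\bK)$ be the excess cost on this system. Suppose $\bK$ is stabilizing, with response $\wt\bP$, and put $X=\bK(\omega)+\kappa B^*$. Then $\wt\bP_x^{-1}=(\omega^{-1}-a)I+\kappa BB^*-BX$. On the arc $|\arg\omega|\le1/\Mb$ we have $|\wt\bP_x^{-1}v|\le(3|v|+|Xv|)/\Mb$, and hence
\[
\wt\bP_x\wt\bP_x^*\succeq\tfrac1{10}\Mb^2(I+X^*X)^{-1}.
\]
By \eqref{eq:pyth} and $\Psi\succeq I$,
\[
\mathcal E_B(\bK)\ge\frac{\Mb^2}{10}\int\mathbf 1_{\mathrm{arc}}\,\psi(X),\qquad\psi(X):=\sum_i\frac{\sigma_i(X)^2}{1+\sigma_i(X)^2}.
\]
For a second system $B'$ in the family, $X-X'=\kappa(B-B')^*$ has norm at most $2$. Weyl's inequality $\sigma_{2i-1}(X-X')\le\sigma_i(X)+\sigma_i(X')$ gives $\psi(X)+\psi(X')\ge\|X-X'\|_F^2/16$. The arc has measure $1/(\pi\Mb)$. So for a universal $c_1>0$, every controller satisfies
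\begin{equation}\label{eq:sep}
\mathcal E_B(\bK)+\mathcal E_{B'}(\bK)\ge c_1\Mb^3\|B-B'\|_F^2.
\end{equation}

For uniformly random $O'$, the function $\tr(O^*O')$ has mean zero and is $\sqrt d$-Lipschitz. By concentration on the orthogonal group~\cite[Chapter~5]{meckes}, it exceeds $d/2$ with probability at most $e^{-cd\max\{n,p\}}=e^{-cnp}$. Hence there are at least $\max\{2,e^{cnp}\}$ matrices $O$ with pairwise squared Frobenius distances at least $d$.

Choose $\beta^2=3\varepsilon/(c_1\Mb^3d)$, which is allowed by the bound on $\varepsilon$. By \eqref{eq:sep}, the procedure identifies a member of this packing with error probability at most $\delta$. The Kullback--Leibler divergence between two of the data distributions is
\[
\frac{NT\sigma_u^2\|B-B'\|_F^2}{2\sigma_w^2}\le\frac{2NT\sigma_u^2\beta^2d}{\sigma_w^2}.
\]
By the inequalities of Fano and Bretagnolle--Huber~\cite[Chapter~2]{tsybakov}, the right side is at least $\max\{\frac78cnp-\log2,\ \log\frac1{4\delta}\}\gtrsim np+\log(1/\delta)$.
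\end{proof}

Three scalar examples show that Theorem~\ref{thm:det} is sharp. In each of them $A$ is known, $B=\pm\epsilon$, and $\wh B=0$, so one controller must serve both signs.
\begin{enumerate}
\item Let $A=1-1/\Mb$ and $\epsilon\le1/\Mb$. Then $M\asymp\Mb$, and \eqref{eq:sep} forces an excess cost of order $M^3\epsilon^2=M^2\epsilon^2J_\star$ for one of the signs.
\item Let $A=1$. Then $M\le1+1/\epsilon$. For any controller, the closed-loop characteristic polynomial evaluated at $1$ is proportional to $B$, and stability requires this value to be positive. So no controller stabilizes both systems, and the radius cannot exceed order $1/M$.
\item Let $A=1/2$, $Q=1/\epsilon$, $R=1$, and $\epsilon_A=\epsilon_B=\epsilon\le1$. Then $J_\star\asymp1/\epsilon$ and $\zeta_0\asymp\epsilon$. The two optimal gains have opposite signs and size of order one. With $X=\bK(\omega)-K_\star$, \eqref{eq:pyth} bounds the excess cost below by $\int|X|^2/(2+|X|)^2$. For one of the signs the relative error is therefore at least $c\zeta_0$.
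\end{enumerate}

The next result shows that the dimension is needed in the burn-in, although it is absent from the relative error. Its proof is in Appendix~\ref{app:burn}.

\begin{proposition}\label{prop:burn}
Let $T=2$ and $\sigma_u=\sigma_w=1$. Suppose that $\rb\ge C$, $\Mb\ge\log^C\rb$, and $N\le\Mb^2\rb/\log^C\rb$. For every procedure there is a single-input system, with at most $\rb$ states and $\|P_\star\|\le\Mb$, that it fails to stabilize with probability at least $1/3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds follow from Theorem~\ref{thm:main} with $m=1$ and $\lambda=1$. For (a), use $J_\star\le\Mb n$ and note that $\Mb^3np/\varepsilon\gtrsim\Mb^2(n+p)$. For (b), use $M^2r\le\Mb^2\rb$ and $n\le\tr P_\star\le\Mb\rb$.

The lower bound in (a) is Proposition~\ref{prop:rate}. The first lower bound in (b) is its case $n=1$, where relative error $\varepsilon$ implies additive error at most $\Mb\varepsilon$. The second is Proposition~\ref{prop:burn}, with $p-1$ zero columns appended to $B$.
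\end{proof}

\section{Conclusions and Future Work}

Over systems with a bounded Riccati solution, least squares followed by certainty equivalence attains the minimax rate up to a universal constant. Three questions remain open.

\paragraph{The logarithmic gap.}
The bounds in Theorem~\ref{thm:minimax}(b) match up to constants when $\varepsilon\le(p+\log(1/\delta))/\rb$. For larger $\varepsilon$ they match only up to a power of $\log\rb$, and only when $\Mb\ge\log^C\rb$. We do not know whether another procedure can save such a factor.

\paragraph{Long rollouts.}
Our burn-in lower bound is proved for $T=2$, and longer rollouts may reveal slow modes more cheaply. Our upper bound needs on the order of $n+p$ independent rollouts. Theorem~\ref{thm:det} applies to pooled or single-trajectory least squares, but we have not extended Theorem~\ref{thm:diff} to those estimators.

\paragraph{Instance-wise guarantees.}
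It would be useful to know whether the instance-optimal constant of~\cite{wagenmaker} is attained after a burn-in as short as that of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma~\ref{lem:deriv}}\label{app:deriv}

\paragraph{The expansions.}
Let $\theta'=\theta+E$, and mark its optimal quantities with primes. We first keep the gain frozen at $K$. Define
\[
\bZ_E=(I-\omega F\theta')^{-1}=\bZ+\bP E\bZ+\bP E\bP E\bZ+O(\|E\|^3),
\]
and let $H^{\mathrm f}=\int\bZ_E^*S\bZ_E$ and $P^{\mathrm f}=F^*H^{\mathrm f}F$. Then $H^{\mathrm f}=S+\theta'^*P^{\mathrm f}\theta'$. Also $H^{\mathrm f}=H+H_1^{\mathrm f}+H_2^{\mathrm f}+O(\|E\|^3)$, where
\begin{align*}
H_1^{\mathrm f}&=\int\bZ^*S\bP E\bZ+\int(\bP E\bZ)^*S\bZ,\\
H_2^{\mathrm f}&=\int(\bP E\bZ)^*S\bP E\bZ+\int\bZ^*S\bP E\bP E\bZ+\int(\bP E\bP E\bZ)^*S\bZ.
\end{align*}
By \eqref{eq:pyth} for the model $\theta'$,
\[
P^{\mathrm f}-P'=\sum_{t\ge0}\big((\theta'F)^t\big)^*(K-K')^*\Psi'(K-K')(\theta'F)^t=O(\|E\|^2).
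\]
Since $H'=H^{\mathrm f}-\theta'^*(P^{\mathrm f}-P')\theta'$, we get $H_1=H_1^{\mathrm f}$. From $U^*H'F'=0$ we get
\[
K-K'=\Psi'^{-1}U^*H'F=\Psi^{-1/2}D+O(\|E\|^2).
\]
Hence $P^{\mathrm f}-P'=\Lcal(D^*D)+O(\|E\|^3)$, so $P_1=F^*H_1F$ and
\begin{equation}\label{eq:second}
H_2=H_2^{\mathrm f}-\theta^*\Lcal(D^*D)\theta,\qquad P_2=F^*H_2^{\mathrm f}F-\Lcal(D^*D)=F^*H_2F-D^*D.
\end{equation}

\paragraph{First order bounds.}
We have $y^*P_1y=2\operatorname{Re}\int(\bP y)^*S\bP E\bP y$ and $\|S^{1/2}\bP\|_\infty\le2\mu$. This gives the first part of \eqref{eq:d1}. For $a$ in the range of $U$, \eqref{eq:circle} shows that $|\bZ a|_S=|a|_H$ at every frequency. Thus
\[
|a^*H_1z|\le2|a|_H\int\|S^{1/2}\bP E\|_F|\bZ z|_S\le2|a|_H\|P^{1/2}E\|_F|z|_H,
\]
which gives the second part. In particular, each of the $p$ coordinates of $D(E)y$ is a linear functional of $E$ with norm at most $2\sqrt\mu\,|y|_P$. This proves $\E_GD^*D\preceq4p\mu P$.

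\paragraph{Second order bounds.}
Let $h=\tr(\bP^*S\bP)$. Then $h\le4\mu\chi$ by \eqref{eq:circle}, and $\int h=\chi$. So $\|h\|_2\le2\sqrt\mu\,\chi$. Computing entrywise,
\begin{equation}\label{eq:wick}
\E_G[E^*\bP^*S\bP E]=h\,\Lambda^*\Lambda,\qquad\E_G[E\bP E]=(\Lambda\bP)^\top\Lambda.
\end{equation}
Since $\|\bP\|\le\|S^{1/2}\bP\|\le\sqrt h$, it follows that
\begin{equation}\label{eq:H2f}
|z'^*(\E_GH_2^{\mathrm f})z|\le3\int h\,|\bZ z'|_S|\bZ z|_S.
\end{equation}
Taking $z'=z$ gives $\E_GH_2^{\mathrm f}\preceq12\mu\chi H$. Together with \eqref{eq:second}, this proves \eqref{eq:d2}. Likewise,
\[
y^*P_1(E)Ez=\int(\bP y)^*S\bP E\bP Ez+\int(\bP y)^*E^*\bP^*S\bP Ez.
\]
By \eqref{eq:wick}, the expectation is at most $2|z|\int h|\bP y|_S$ in absolute value. This proves \eqref{eq:d3}.

\paragraph{Proof of \eqref{eq:d4}.}
We treat the two parts of $H_2$ in \eqref{eq:second} separately. For $a$ in the range of $U$, \eqref{eq:H2f} gives $|a^*(\E_GH_2^{\mathrm f})z|\le6\sqrt\mu\,\chi|a|_H|z|_H$. The matrix in \eqref{eq:d4} has $p$ rows, so this part contributes at most $6\sqrt{p\mu}\,\chi$.

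Let $X=\Lcal(\E_GD^*D)$. The other part contributes
\[
\|\Psi^{-1/2}B^*XLP^{-1/2}\|_F\le\|X^{1/2}B\Psi^{-1/2}\|_F\,\|X^{1/2}LP^{-1/2}\|.
\]
By \eqref{eq:lyap} and \eqref{eq:d2}, $X\preceq4p\mu^2P$. So the second factor is at most $2\mu\sqrt p$.

For the first factor, let $W=E^*P\theta+\theta^*PE$. Differentiating $H^{\mathrm f}=S+(F\theta')^*H^{\mathrm f}(F\theta')$ gives $H_1=\sum_{j\ge0}((F\theta)^j)^*W(F\theta)^j$. The coefficients of $\bY$ are $Y_j=(F\theta)^jU\Psi^{-1/2}$. Therefore
\[
DL^tB\Psi^{-1/2}=Y_0^*H_1Y_{t+1}=\sum_{j\ge0}Y_j^*WY_{j+t+1},
\]
which is the coefficient of $\omega^{t+1}$ in $\bY^*W\bY$. By Bessel's inequality and Lemma~\ref{lem:facts},
\[
\|X^{1/2}B\Psi^{-1/2}\|_F^2\le\E_G\|\bY^*W\bY\|_2^2\le4\,\E_G\|\bY_x^*PE\bY\|_2^2\le4\int\|P\bY_x\|_F^2\|\bY\|_F^2\le4p\chi.
\]
So the second part contributes at most $4p\mu\sqrt\chi$. \qed

\section{Proof of Proposition~\ref{prop:burn}}\label{app:burn}

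We hide the sign with which the input reaches an integrator behind a chain of random matrices. Let
\[
k=\lceil\log_2\rb\rceil,\qquad d=\lfloor(\rb-1)/(k+1)\rfloor,\qquad h=k^{28}/\Mb.
\]
Take $C\ge60$. Then $h=o(1)$ and $h^2N/d=o(1)$ as $\rb\to\infty$. All $o(1)$ terms below are uniform over the allowed $\Mb$ and $N$ and over procedures.

\paragraph{The prior.}
Let $G_1,\dots,G_k$ be $d\times d$ matrices with independent $\Ncal(0,1/d)$ entries, and let $\sigma$ be an independent uniform sign. Define $v_0=e_1$, $v_j=G_jv_{j-1}/|G_jv_{j-1}|$, and $b=\sigma v_k$. The state consists of layers $x^0,\dots,x^k\in\R^d$ and a scalar $y$. Omitting the noise, the dynamics are
\[
x^0_{t+1}=(1-h)x^0_t+he_1u_t,\qquad x^j_{t+1}=(1-h)x^j_t+hG_jx^{j-1}_t,\qquad y_{t+1}=y_t+hb^*x^k_t.
\]
Set $b_k=b$, $b_{j-1}=G_j^*b_j$, and $\xi=y+\sum_{j=0}^kb_j^*x^j$. The increments telescope, so that
\begin{equation}\label{eq:xi}
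\xi_{t+1}=\xi_t+h\gamma u_t,\qquad\gamma:=b^*G_k\cdots G_1e_1=\sigma\prod_{j=1}^k|G_jv_{j-1}|.
\end{equation}

\paragraph{The Riccati solution is bounded.}
The variable $\gamma^2$ is a product of $k$ independent copies of $\chi_d^2/d$. It has mean $1$ and variance $(1+2/d)^k-1=o(1)$. So $|\gamma|\ge1/2$ with probability $1-o(1)$.

For fixed $X$, Chevet's inequality gives $\E\|G_jX\|\le\|X\|+\|X\|_F/\sqrt d$~\cite[Proposition~10.1]{hmt}. Also $\E\|G_jX\|_F^2=\|X\|_F^2$. By induction, each product $G_j\cdots G_i$ has expected norm at most $k+1$. By Markov's inequality and a union bound, all these products have norm at most $k^4$ with probability $1-o(1)$.

On these two events, apply the feedback $u=-\xi/\gamma$ from a unit initial state, without noise. Then $\xi_t=(1-h)^t\xi_0$ and $|\xi_0|\lesssim k^{9/2}$. So $\xi$ and $u$ have $\ell_2$ norm $O(k^{9/2}h^{-1/2})$. The scalar filter $h\omega/(1-(1-h)\omega)$ has $\ell_2$ gain one and commutes with every $G_j$. Unrolling the chain shows that each $x^j$ has $\ell_2$ norm $O(k^{17/2}h^{-1/2})$. Hence $y=\xi-\sum_jb_j^*x^j$ has $\ell_2$ norm $O(k^{27/2}h^{-1/2})$. The system is therefore stabilizable, and $\|P_\star\|\lesssim k^{27}/h=\Mb/k$. For large $\rb$, it follows that $\|P_\star\|\le\Mb$ with prior probability $1-o(1)$.

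\paragraph{A stabilizing controller reveals $\sigma$.}
Let a controller have realization $(A_K,B_K,C_K,D_K)$, and let $A_{\mathrm{cl}}$ be the closed-loop matrix. By a Schur complement,
\[
\det(I-A_{\mathrm{cl}})=\det\begin{bmatrix}I-A&0&-B\\-B_K&I-A_K&0\\-D_K&-C_K&1\end{bmatrix}.
\]
Add to the row of $y$ the combination of layer rows that defines $\xi$. By \eqref{eq:xi}, this row becomes $(0,0,-h\gamma)$. Expand along it. The remaining minor is block triangular. The block of the layers has determinant $h^{(k+1)d}$, and the other diagonal block depends only on the controller.

Thus $\det(I-A_{\mathrm{cl}})$ equals $\gamma$ times a number determined by the controller and by $h,k,d$. Stability makes this determinant positive. A stabilizing controller therefore determines $\operatorname{sign}\gamma=\sigma$.

\paragraph{The data do not reveal $\sigma$.}
Let $\mathcal D$ be all the data except the values of $y$ at time $2$. The omitted values are a function of $(\mathcal D,b)$ and independent noise, and $\sigma$ is independent of $(\mathcal D,v_k)$. So it suffices to show that $(\mathcal D,v_k)$ and $(\mathcal D,-v_k)$ are at total variation distance $o(1)$.

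Let $X_j$ be the $d\times N$ matrix of the states $x^{j-1}$ at time $1$. These matrices are independent of $G_1,\dots,G_k$, and $\mathcal D$ depends on $G_j$ only through $hG_jX_j$ plus standard Gaussian noise. Given $\mathcal D$, the $G_j$ are therefore independent Gaussian matrices. Write $\bar G_j$ for their conditional means. Their rows are conditionally independent, with covariance $C_j/d$, where
\[
C_j=(I+h^2X_jX_j^*/d)^{-1}.
\]
Given $X_j$, the rows of $\bar G_j$ are independent $\Ncal(0,(I-C_j)/d)$ vectors. Standard Gaussian norm bounds~\cite[Corollary~5.35]{vershynin} show that with probability $1-o(1)$, for all $j$,
\[
\|I-C_j\|\lesssim h^2(N+d)/d=o(1),\qquad\|\bar G_j\|\lesssim\|I-C_j\|^{1/2}=o(1).
\]

Fix such a $\mathcal D$. Then $(v_j)$ is a Markov chain, in which $v_j$ is the normalization of
\[
T_j(v_{j-1})=\bar G_jv_{j-1}+|v_{j-1}|_{C_j}\,g_j,
\]
with independent $g_j\sim\Ncal(0,I/d)$. Let $(v_j')$ be the same chain started at $-e_1$. By symmetry, $v_k'$ has the law of $-v_k$.

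Drive both chains by the same $g_1,\dots,g_{k-1}$. With probability $1-o(1)$, all these vectors have norm in $[1/2,2]$. On the unit sphere, $|v|_{C_j}=(1-v^*(I-C_j)v)^{1/2}$ equals $1-o(1)$ and is $o(1)$-Lipschitz. So each $T_j$ with $j<k$ is $o(1)$-Lipschitz on the sphere and takes values of norm at least $1/4$. Normalization is $4$-Lipschitz on such vectors. Each step therefore at least halves the distance between the chains, and $|v_{k-1}-v_{k-1}'|\le4/\rb$.

For $s,s'\in[1/2,1]$, Pinsker's inequality bounds the total variation distance between $\Ncal(a,s^2I/d)$ and $\Ncal(a',s'^2I/d)$ by $C\sqrt d\,(|a-a'|+|s-s'|)$. So the last step can be coupled to give $v_k=v_k'$, except with probability $O(\sqrt d/\rb)=o(1)$.

It follows that no test recovers $\sigma$ with probability greater than $1/2+o(1)$. Under the prior, no procedure stabilizes with a greater probability. Since $\|P_\star\|\le\Mb$ with prior probability $1-o(1)$, for large $\rb$ some system satisfying this bound is stabilized with probability at most $2/3$. \qed

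\end{document}
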